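\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bom}[1]{\boldsymbol{#1}}

\begin{document}

\begin{center}
\textbf{\large\textsf{Random walks in random environment on coloured trees:\\
an elementary proof of the Menshikov--Petritis theorem}}

\vskip8mm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip5mm
{\small\noindent
\textbf{Abstract:}
Menshikov and Petritis classified random walks in random environment on a
regular coloured tree by a parameter $\lambda$, the minimum over $[0,1]$ of
the largest eigenvalue of a matrix of moments. For $\lambda<1$ the walk is
ergodic and the associated multiplicative chaos is summable; for $\lambda>1$
the walk is transient and the chaos tends to infinity. We give a short,
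self-contained proof of this theorem, assuming only first moments. It uses
no large deviations, no variational formula, and no percolation or embedded
branching process. If the walk is recurrent, the one-step recursion for its
escape probabilities can be linearised by Fatou's lemma. The resulting linear
inequality has a positive solution whose growth exponent lies in $[0,1]$, and
at this exponent the largest eigenvalue is at most $1$.}

\section{Introduction}

\subsection{Notations}

Fix an integer $d\geq1$. The vertices of the tree are the finite words over
$\{1,\ldots,d\}$. We write $\V$ for the set of all words, $|v|$ for the length
of $v$, and $\V_n$ for the $n$-th generation, made of the words of length $n$.
The root is the empty word $\emptyset$, and $v$ is the parent of
$v1,\ldots,vd$. The \emph{colour} $c(v)$ of a vertex $v\neq\emptyset$ is its
last letter. The root is given an arbitrary colour $\alpha$, which we record in
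the symbols $\P_\alpha$ and $\E_\alpha$. The indices $i,j,k$ range over the
colours.

\subsection{Multiplicative chaos}

Let $\bom{\eta}=(\eta_{ij})$ be a $d\times d$ random matrix whose entries are
non-negative, integrable and arbitrarily dependent. The \emph{environment} is a
family of independent random vectors $(\xi_{v1},\ldots,\xi_{vd})$, $v\in\V$,
where the vector at $v$ has the law of row $c(v)$ of $\bom{\eta}$. Put
$\xi[\emptyset]=1$ and $\xi[vj]=\xi[v]\,\xi_{vj}$. The multiplicative chaos
process and its sum are
\[
Y_n=\sum_{v\in\V_n}\xi[v],\qquad Z_\infty=\sum_{n\geq0}Y_n .
\]
Let $\mathcal S$ be the event that $Y_n>0$ for all $n$. It has probability one
if the $\eta_{ij}$ are almost surely positive.

For $x\in[0,1]$, let $\bom{m}(x)$ be the matrix with entries
$\E(\eta_{ij}^x)$, where $0^0=0$. Let $\rho(x)$ be its spectral radius, and
\[
\lambda=\inf_{x\in[0,1]}\rho(x).
\]
By dominated convergence $\bom m$, and hence $\rho$, is continuous on $[0,1]$.
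(So the convention $0^0=1$ would give the same $\lambda$.) We say that
$\bom m$ is \emph{irreducible} if for all $i,j$ there is $N\geq1$ with
$(\bom{m}(x)^N)_{ij}>0$. This property does not depend on $x$.

\subsection{Random walk on the coloured tree}

Given the environment, the walk moves from a vertex $v\neq\emptyset$ to its
parent and to its child $vj$ with respective probabilities
\begin{equation}\label{eq:walk}
p_{v,0}=\frac{1}{1+\sum_k\xi_{vk}},\qquad
p_{v,j}=\frac{\xi_{vj}}{1+\sum_k\xi_{vk}} .
\end{equation}
It starts at the root, from which it moves to $j$ with probability
$\xi_j/\sum_k\xi_k$ (it stays there if this sum vanishes). It is an irreducible
Markov chain on $\{v:\xi[v]>0\}$. As in \cite{MP}, \emph{ergodic} means
positive recurrent.

\subsection{The theorem and its earlier proofs}

For one colour, with independent and identically distributed weights, the walk
was classified by Lyons and Pemantle \cite{LP}, on general trees. Their proof
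of transience combines the Chernoff--Cram\'er theorem, a minimax identity that
produces the interval $[0,1]$, percolation on blocks of many generations, and
a cutset criterion for electrical networks. Menshikov and Petritis \cite{MP}
carried this scheme over to coloured trees by counting paths with prescribed
colour frequencies, selected by Brouwer's fixed point theorem.

Menshikov, Petritis and Volkov \cite{MPV} replaced the counting by the
G\"artner--Ellis theorem, assuming in addition some negative moments. They rely
on \cite{LP} for the minimax identity and for the passage to transience. Faraud
\cite{Far} extended the criterion to marked Galton--Watson trees, and Dembo and
Sun \cite[Theorem~1.6]{DS} to multi-type ones, again through large deviations.
Barbour and Collevecchio \cite{BC} avoid electrical networks by embedding a
branching process of visited vertices. They show that it is supercritical by
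means of a sample path large deviation principle and a variational formula.

We prove the following statement without any of these tools.

\begin{theo}\label{th:main}
Assume that $\E\eta_{ij}<\infty$ for all $i,j$ and that $\bom m$ is
irreducible. The following holds for every colour of the root.
\begin{enumerate}
\item If $\lambda<1$, then almost surely $Z_\infty<\infty$ and the walk is
ergodic.
\item If $\lambda>1$, then $\mathcal S$ has positive probability and, almost
surely on $\mathcal S$, the walk is transient and $\sum_n1/Y_n<\infty$. In
particular $Y_\infty=\lim_nY_n=\infty$ almost surely on $\mathcal S$.
\end{enumerate}
\end{theo}

\begin{rema}
This contains the main theorem of \cite{MP} (Section~1.4.2 there). In that
paper $\bom m$ is regular, $\E(\eta_{ij}\log^+\eta_{ij})<\infty$, and the
transition probabilities are positive. Thus $\mathcal S$ has probability one
and assertion~2 holds almost surely. If weights may vanish, the restriction to
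$\mathcal S$ is necessary, since off $\mathcal S$ the walk lives on a finite
set. The normalisation of the weights at the root is immaterial: multiplying
$\xi_1,\ldots,\xi_d$ by positive factors affects none of the conclusions.
\end{rema}

Section~\ref{sect:erg} proves assertion~1 by the usual first moment argument
of \cite{LP,MP}. Sections~\ref{sect:tech} and~\ref{sect:proof} prove
assertion~2. The recursion of Lemma~\ref{lem:rec} is classical (see for
instance \cite{HS}), and so is the inequality \eqref{eq:NW} of Nash-Williams
\cite{NW}; their short proofs are included.

The simplification lies in Lemmas~\ref{lem:lin} and~\ref{lem:growth}, whose
ideas have precedents in other problems. Durrett and Liggett \cite{DL}
linearise the fixed point equation of the smoothing transformation by passing
to normalised limits. That a positive solution of a convolution equation forces
a real characteristic root is a familiar principle for travelling waves
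\cite{DK}. An instability estimate for damped one-type recursions of a similar
form appears, in connection with random matrices, in
\cite[Proposition~4.2]{HL}. No result of these papers is used.

Apart from basic facts on integration and Markov chains, the proof quotes two
textbook results.
\begin{itemize}
\item \emph{The Perron--Frobenius theorem.} The spectral radius of an
irreducible non-negative matrix is an eigenvalue, and it has a right
eigenvector with positive components.
\item \emph{L\'evy's 0--1 law.} If $(\mathcal F_n)$ is a filtration and
$A\in\sigma(\bigcup_n\mathcal F_n)$, then
$\P(A\mid\mathcal F_n)\to\mathbf 1_A$ almost surely.
\end{itemize}

\section{Ergodicity in the case $\lambda<1$}\label{sect:erg}

\begin{proof}[Proof of assertion 1]
By continuity there is $x\in\,]0,1]$ with $\rho(x)<1$. The weights along a path
are independent, so
\[
\E_\alpha\sum_{v\in\V}\xi[v]^x
=\sum_{n\geq0}\sum_j\bigl(\bom{m}(x)^n\bigr)_{\alpha j}<\infty .
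\]
Hence $Z_\infty\leq(\sum_v\xi[v]^x)^{1/x}<\infty$ almost surely.

Give the edge between $v$ and $vj$ the value $\xi[vj]$, and let $\pi(v)$ be the
sum of the values of the edges at $v$. Leaving aside the trivial case where the
walk never moves, it chooses each edge with probability proportional to its
value. So $\pi$ is a reversible measure. Its total mass $2(Z_\infty-1)$ is
finite, and the walk is ergodic.
\end{proof}

\section{Technical results}\label{sect:tech}

Let $\varphi(s)=s/(1+s)$, an increasing concave function on $[0,\infty[$. For
non-negative $s,t,s_1,\ldots,s_d$ and for $b\in[0,1]$,
\begin{gather}
\varphi(t)\,b\leq\varphi(tb)\leq tb,\label{eq:a}\\
\varphi\bigl(t\varphi(s)\bigr)\geq\varphi(t)\,\varphi(ts),\label{eq:b}\\
\varphi\Bigl(\sum_js_j\Bigr)\geq
\sum_j\varphi(s_j)\prod_{k\neq j}\bigl(1-\varphi(s_k)\bigr).\label{eq:c}
\end{gather}
The first line is clear. For $t>0$, the two sides of \eqref{eq:b} are $t^2s/D$
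and $t^2s/(1+D)$, where $D=t+ts+t^2s$. The right side of \eqref{eq:c} equals
$\sum_js_j/\prod_k(1+s_k)$, and $\prod_k(1+s_k)\geq1+\sum_ks_k$.

\subsection{Escape probabilities}

Given the environment, let $\beta_n(v)$ be the probability that the walk
started at $v$ reaches generation $|v|+n$ before it visits the parent of $v$.
To include the root in this definition, give it an auxiliary parent and use
the rule \eqref{eq:walk} there too. Then $\beta_0(v)=1$, and $\beta_n(v)$
decreases to a limit $\beta(v)$.

Every step towards a parent has positive probability, so the walk almost surely
leaves any finite part of the subtree rooted at $v$. Hence $\beta(v)$ is the
probability of never visiting the parent of $v$. We abbreviate
$\beta_n=\beta_n(\emptyset)$ and $\beta=\beta(\emptyset)$.

\begin{lemm}\label{lem:rec}
For all $v$ and $n$,
\begin{equation}\label{eq:rec}
\beta_{n+1}(v)=\varphi\Bigl(\sum_j\xi_{vj}\beta_n(vj)\Bigr),\qquad
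\beta(v)=\varphi\Bigl(\sum_j\xi_{vj}\beta(vj)\Bigr).
\end{equation}
Moreover, there is $\kappa>0$ such that
$\E_i\beta_n\geq\kappa\,\E_j\beta_n>0$ for all $i,j,n$.
\end{lemm}

\begin{proof}
After a first step from $v$ to $vj$, the walk either reaches generation
$|v|+n+1$ without returning to $v$, or returns to $v$ first and starts afresh.
Thus
\[
\Bigl(1+\sum_j\xi_{vj}\Bigr)\beta_{n+1}(v)
=\sum_j\xi_{vj}\Bigl(\beta_n(vj)+\bigl(1-\beta_n(vj)\bigr)\beta_{n+1}(v)\Bigr).
\]
Solving for $\beta_{n+1}(v)$, and then letting $n\to\infty$, gives
\eqref{eq:rec}.

Under $\P_i$, the vector $(\xi_1,\ldots,\xi_d)$ and the variables
$\beta_n(1),\ldots,\beta_n(d)$ are mutually independent, and $\beta_n(j)$ has
the law of $\beta_n$ under $\P_j$. Keeping one term in \eqref{eq:rec} and using
\eqref{eq:a}, we get
\[
\E_i\beta_n\geq\E_i\beta_{n+1}\geq\E\varphi(\eta_{ij})\;\E_j\beta_n .
\]
By irreducibility, any colour is joined to any colour by a chain of pairs
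$(i,j)$ with $\E\varphi(\eta_{ij})>0$. Positivity follows by induction on $n$,
and $\kappa$ is obtained by multiplying along these chains.
\end{proof}

\subsection{Linearisation}

\begin{lemm}\label{lem:lin}
Suppose that $\P_\alpha(\beta>0)=0$ for some colour $\alpha$. Then there are
non-decreasing functions $h_1,\ldots,h_d$ on $[0,\infty[$ such that, for all
$i$ and $t$,
\begin{equation}\label{eq:lin}
\kappa\,\varphi(t)\leq h_i(t)\leq t/\kappa
\qquad\text{and}\qquad
h_i(t)\geq\varphi(t)\sum_j\E\,h_j(t\eta_{ij}).
\end{equation}
\end{lemm}

\begin{proof}
The numbers $\epsilon_n=\E_\alpha\beta_n$ are positive and tend to $0$. Put
\[
u_{i,n}(t)=\E_i\,\varphi(t\beta_n),\qquad
h_i(t)=\liminf_{n\to\infty}\frac{u_{i,n}(t)}{\epsilon_n}.
\]
These functions are non-decreasing. By \eqref{eq:a} and Lemma~\ref{lem:rec},
\[
\kappa\,\varphi(t)\,\epsilon_n\leq u_{i,n}(t)\leq t\,\epsilon_n/\kappa .
\]
This gives the bounds on $h_i$, and shows that $u_{i,n}(t)\to0$ for every $t$.

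Now use $\beta_n\geq\beta_{n+1}$, the recursion \eqref{eq:rec} and
\eqref{eq:b}. Then apply \eqref{eq:c} and integrate out the independent
variables $\beta_n(1),\ldots,\beta_n(d)$:
\begin{align*}
u_{i,n}(t)
&\geq\varphi(t)\;\E_i\,\varphi\Bigl(\sum_jt\,\xi_j\,\beta_n(j)\Bigr)\\
&\geq\varphi(t)\sum_j\E\Bigl[u_{j,n}(t\eta_{ij})
\prod_{k\neq j}\bigl(1-u_{k,n}(t\eta_{ik})\bigr)\Bigr].
\end{align*}
The products are non-negative and tend to $1$ pointwise. Divide by
$\epsilon_n$ and apply Fatou's lemma.
\end{proof}

\subsection{The growth exponent}

\begin{lemm}\label{lem:growth}
If non-decreasing functions $h_1,\ldots,h_d$ satisfy \eqref{eq:lin}, then
$\lambda\leq1$.
\end{lemm}

\begin{proof}
Let $x$ be the supremum of the real numbers $y$ for which all the functions
$h_i(t)/t^y$ are bounded away from $0$ on $[1,\infty[$. Since
$\kappa/2\leq h_i(t)\leq t/\kappa$ there, we have $x\in[0,1]$. We show that
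$\rho(x)\leq1$.

Suppose on the contrary that $\rho(x)>\theta>1$, and let $(r_i)$ be a positive
right eigenvector of $\bom{m}(x)$ for $\rho(x)$. Consider the inequalities
\begin{equation}\label{eq:trunc}
\varphi(K)\sum_j\E\bigl(\eta_{ij}^{\,y};\ \eta_{ij}\geq1/K\bigr)\,r_j
>\theta\,r_i,\qquad i=1,\ldots,d.
\end{equation}
For $y=x$, the left side increases to $\rho(x)r_i$ as $K\to\infty$. Fix $K>1$
such that \eqref{eq:trunc} holds for $y=x$, and define $\delta>0$ by
$K^\delta=\theta$. By dominated convergence, \eqref{eq:trunc} still holds for
some $y\in\,]x-\delta,x[$, possibly negative. Fix such a $y$.

Since $y<x$, there is $a>0$ such that the bound
\begin{equation}\label{eq:ind}
h_i(t)\geq a\,\theta^n r_i\,t^y\qquad\text{for all $i$ and all }t\geq K^n
\end{equation}
holds for $n=0$. Assume that it holds for $n$, and let $t\geq K^{n+1}$. Then
$\varphi(t)\geq\varphi(K)$, and $t\eta_{ij}\geq K^n$ whenever
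$\eta_{ij}\geq1/K$. By \eqref{eq:lin} and \eqref{eq:trunc},
\[
h_i(t)\geq a\,\theta^nt^y\,\varphi(K)
\sum_j\E\bigl(\eta_{ij}^{\,y};\ \eta_{ij}\geq1/K\bigr)\,r_j
\geq a\,\theta^{n+1}r_i\,t^y .
\]
So \eqref{eq:ind} holds for every $n$.

Given $t\geq1$, choose $n$ with $K^n\leq t<K^{n+1}$. Then
$\theta^{n+1}\geq t^\delta$, so that
$h_i(t)\geq(a r_i/\theta)\,t^{y+\delta}$. As $y+\delta>x$, this contradicts the
definition of $x$.
\end{proof}

\section{Proof of transience and of divergence of the chaos}\label{sect:proof}

We now assume $\lambda>1$ and prove assertion~2.

\subsection{Transience in the case $\lambda>1$}

By Lemmas~\ref{lem:lin} and~\ref{lem:growth}, the number
$q=\min_i\P_i(\beta>0)$ is positive. Let
$\mathcal F_n=\sigma(\xi_v:1\leq|v|\leq n)$. For $v\in\V_n$, the variable
$\beta(v)$ is independent of $\mathcal F_n$ and is positive with probability at
least $q$. By \eqref{eq:rec}, if $\xi[v]\beta(v)>0$ then $\beta>0$. Therefore
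\[
\P_\alpha(\beta>0\mid\mathcal F_n)\geq q\qquad\text{on }\{Y_n>0\}.
\]
By L\'evy's 0--1 law, $\beta>0$ almost surely on $\mathcal S$.

When $\beta>0$, some $j$ has $\xi_j\beta(j)>0$. With positive probability the
walk then steps from the root to $j$ and never comes back, so it is transient.

\subsection{Divergence of the chaos in the case $\lambda>1$}

Fix any environment with $\beta>0$, and put
$A_n=\sum_{v\in\V_n}\xi[v]\beta(v)$. By \eqref{eq:rec} and $\varphi(s)\leq s$,
the sequence $(A_n)$ is non-decreasing. Hence $Y_n\geq A_n\geq A_0=\beta>0$ for
all $n$, which shows that $\P_\alpha(\mathcal S)\geq q>0$. By concavity of
$\varphi$,
\[
\frac{A_n}{Y_n}
=\sum_{v\in\V_n}\frac{\xi[v]}{Y_n}\,
\varphi\Bigl(\sum_j\xi_{vj}\beta(vj)\Bigr)
\leq\varphi\Bigl(\frac{A_{n+1}}{Y_n}\Bigr),
\]
that is, $1/Y_n\leq1/A_n-1/A_{n+1}$. Summing over $n$ gives
\begin{equation}\label{eq:NW}
\sum_{n\geq0}\frac1{Y_n}\leq\frac1\beta<\infty .
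\end{equation}
In particular $Y_n\to\infty$. This completes the proof of
Theorem~\ref{th:main}.\qed

\section{A remark on the critical case}

Theorem~\ref{th:main}, like the main theorem of \cite{MP}, leaves out the case
$\lambda=1$. If $d\geq2$ and the $\eta_{ij}$ are almost surely positive, a
standard argument shows that the walk is then almost surely recurrent. Indeed
$\rho(0)=d$, so $\rho(x)=1$ for some $x\in\,]0,1]$. If $(r_i)$ is a
corresponding positive eigenvector, then $\sum_{v\in\V_n}\xi[v]^x\,r_{c(v)}$ is
a non-negative martingale, and so it is almost surely bounded. Hence
$Y_n\leq(\sum_{v\in\V_n}\xi[v]^x)^{1/x}$ is bounded as well. Since
\eqref{eq:NW} holds whenever $\beta>0$, we get $\beta=0$, which means
recurrence. This argument does not decide between null and positive recurrence.

{\small
\begin{thebibliography}{99}

\bibitem{BC}
A.~D. Barbour and A.~Collevecchio.
General random walk in a random environment defined on Galton--Watson trees.
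arXiv:1402.4163.

\bibitem{DS}
A.~Dembo and N.~Sun.
Central limit theorem for biased random walk on multi-type Galton--Watson
trees. arXiv:1011.4056.

\bibitem{DK}
O.~Diekmann and H.~G. Kaper.
On the bounded solutions of a nonlinear convolution equation.
\emph{Nonlinear Anal.} 2 (1978), 721--737.

\bibitem{DL}
R.~Durrett and T.~M. Liggett.
Fixed points of the smoothing transformation.
\emph{Z. Wahrsch. Verw. Gebiete} 64 (1983), 275--301.

\bibitem{Far}
G.~Faraud.
A central limit theorem for random walk in random environment on marked
Galton--Watson trees. arXiv:0812.1948.

\bibitem{HL}
J.~Heiny and M.~Louvaris.
Spectrum of non-Hermitian self-normalized random matrices with heavy tails.
arXiv:2611.17064.

\bibitem{HS}
Y.~Hu and Z.~Shi.
A subdiffusive behaviour of recurrent random walk in random environment on a
regular tree.
\emph{Probab. Theory Related Fields} 138 (2007), 521--549.

\bibitem{LP}
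R.~Lyons and R.~Pemantle.
Random walk in a random environment and first-passage percolation on trees.
\emph{Ann. Probab.} 20 (1992), 125--136.

\bibitem{MP}
M.~Menshikov and D.~Petritis.
Random walks in random environment on trees and multiplicative chaos.
arXiv:math/0112103.

\bibitem{MPV}
M.~Menshikov, D.~Petritis and S.~Volkov.
Random environment on coloured trees.
\emph{Bernoulli} 13 (2007), 966--980.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams.
Random walk and electric currents in networks.
\emph{Proc. Cambridge Philos. Soc.} 55 (1959), 181--194.

\end{thebibliography}
}

\end{document}
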